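\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\tq}{\tilde q}
\newcommand{\tr}{\tilde r}

\begin{document}
\title[Uniform Strichartz estimates by a single cutoff]
{Uniform Strichartz estimates on the lattice by a single frequency cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong and Yang that the Schr\"odinger flow on $h\Z^d$ satisfies Strichartz estimates uniformly in $h$, at the cost of $1/q$ derivatives. After rescaling to $h=1$, we cut the frequency domain once. The high frequencies obey the usual lattice estimates. The low frequencies obey the Euclidean ones, which Sobolev's inequality converts into the estimates we want. No dyadic decomposition, square function or singular integral is used. The proof covers the homogeneous and inhomogeneous estimates in every dimension and for all admissible pairs, including those with $q=2$ or $r=\infty$.
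\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $h>0$. Our subject is the equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
i\partial_tu+\Delta_hu&=0,\\
u(0)&=u_0
\end{aligned}\right.
\end{equation}
for a function $u:\R\times h\Z^d\to\mathbb C$, where
$$\Delta_hf(x)=h^{-2}\sum_{j=1}^d\big(f(x+he_j)-2f(x)+f(x-he_j)\big).$$
This is the standard finite difference approximation of the free Schr\"odinger equation. To pass to the limit $h\to0$ in its nonlinear versions, one needs space-time bounds whose constants do not depend on $h$ (see \cite{HY2,IZ}).

We use the norms $\|f\|_{L_h^p}=h^{d/p}\|f\|_{\ell^p(h\Z^d)}$ and the Fourier transform
$$\hat f(\xi)=h^d\sum_{x\in h\Z^d}f(x)e^{-ix\cdot\xi},\qquad \xi\in[-\tfrac\pi h,\tfrac\pi h]^d.$$
The operator $|\nabla_h|^s$ multiplies $\hat f$ by $|\xi|^s$ on this cube. For $\sigma>0$, a pair $(q,r)$ is called \emph{$\sigma$-admissible} if
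$$\frac1q+\frac\sigma r=\frac\sigma2,\qquad 2\le q,r\le\infty,\qquad (q,r,\sigma)\ne(2,\infty,1).$$
The Schr\"odinger equation on $\R^d$ corresponds to $\sigma=\frac d2$. The flow \eqref{eq} disperses more slowly, and corresponds to $\sigma=\frac d3$, that is, to
\begin{equation}\label{adm}
\frac3q+\frac dr=\frac d2,\qquad 2\le q,r\le\infty,\qquad (q,r,d)\ne(2,\infty,3).
\end{equation}
For such pairs, Stefanov and Kevrekidis \cite{SK} proved Strichartz estimates on $\Z^d$. On $h\Z^d$ their homogeneous estimate reads
$$\|e^{it\Delta_h}u_0\|_{L_t^q(\R;L_h^r)}\le Ch^{-1/q}\|u_0\|_{L_h^2}.$$
Hong and Yang found that the factor $h^{-1/q}$ can be traded for $1/q$ derivatives.

\begin{thm}[Uniform Strichartz estimates; Hong--Yang {\cite[Theorem 1.3]{HY}}]\label{main}
Let $(q,r)$ and $(\tq,\tr)$ satisfy \eqref{adm}. There is a constant $C$, depending only on $d$, $q$ and $\tq$, such that for every $h>0$,
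\begin{equation}\label{hom}
\|e^{it\Delta_h}u_0\|_{L_t^q(\R;L_h^r)}\le C\big\||\nabla_h|^{\frac1q}u_0\big\|_{L_h^2}
\end{equation}
and
\begin{equation}\label{inhom}
\left\|\int_0^te^{i(t-\tau)\Delta_h}F(\tau)\,d\tau\right\|_{L_t^q(\R;L_h^r)}
\le C\big\||\nabla_h|^{\frac1q+\frac1{\tq}}F\big\|_{L_t^{\tq'}(\R;L_h^{\tr'})}.
\end{equation}
The exponents are optimal in the sense of Proposition \ref{optimal}.
\end{thm}

The proof in \cite{HY} first develops Calder\'on--Zygmund theory on $h\Z^d$. From it the authors derive a H\"ormander--Mikhlin theorem and then, by Khinchine's inequality, the Littlewood--Paley inequality. The latter is used to add up Strichartz estimates for the dyadic frequency pieces, each obtained from a localized dispersive estimate and the theorem of Keel and Tao \cite{KT}. The same scheme has been applied to other dispersion relations \cite{CH,HY2}. One can also transfer the Littlewood--Paley inequality from Euclidean space by sampling, as is done for $d=1$ in \cite{IZ2}. This shortens the preparation but keeps the dyadic argument. We know of no earlier proof of Theorem \ref{main} along different lines.

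The purpose of this note is to show that the dyadic argument can be dropped altogether. Both estimates are invariant under scaling, so we may take $h=1$. The task is then to insert the factor $|\xi|^{-1/q}$ into the estimates of \cite{SK}. Away from $\xi=0$ this factor is harmless. Near $\xi=0$ the flow has the Euclidean decay rate $|t|^{-d/2}$, so the whole low frequency part satisfies the Strichartz estimates for $\frac d2$-admissible pairs $(q,b)$. Now $|\nabla|^{-1/q}$ maps $\ell^b$ to $\ell^r$ when $\frac db=\frac dr+\frac1q$ and $r<\infty$, and for these exponents
\begin{equation}\label{numerology}
\frac2q+\frac db=\frac3q+\frac dr.
\end{equation}
Thus Sobolev's inequality turns the Euclidean admissibility condition into \eqref{adm}. The only form of it that we need concerns a positive kernel, and passes from $\R^d$ to $\Z^d$ by pointwise comparison.

\begin{rem}
$(i)$ We quote the Keel--Tao theorem and van der Corput's lemma, both also used in \cite{HY}, and the Hardy--Littlewood--Sobolev inequality on $\R^d$. No result about the lattice flow is assumed.\\
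$(ii)$ Condition \eqref{adm} allows $(q,r)=(6,\infty)$ for $d=1$ and $(q,r)=(3,\infty)$ for $d=2$. The Littlewood--Paley inequality does not apply to these pairs, since it requires $r<\infty$. Here they are handled by H\"older's inequality.
\end{rem}

\begin{rem}
The ingredients have earlier sources, and our contribution is the way they are combined. The decay rate $|t|^{-d/3}$ is from \cite{SK}. That a Fourier cutoff restores the Euclidean estimates is due to Ignat and Zuazua \cite{IZ}; for $d=1$ both families of estimates appear in \cite[Section 4]{KOVW}. Hong and Yang already treat the highest frequencies separately, by rescaling. They also point out \cite[Remark 2]{HY} that the formal limit of \eqref{hom} on $\R^d$ follows from the Sobolev and Strichartz inequalities. Our proof carries out that observation on the lattice. For $r=\infty$ we split the Riesz kernel as in Hedberg \cite{He}. Reaching $L^\infty$ through a Gagliardo--Nirenberg type inequality is a familiar device for continuous equations; see for instance \cite{FW}.
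\end{rem}

\subsection{Organization of the paper}
Section 2 removes the parameter $h$ and states the results we quote. Section 3 treats the low and high frequency parts of $|\nabla|^{-s}$. Theorem \ref{main} is proved in Section 4, and its optimality in the appendix.

\section{Preliminaries}

\subsection{Reduction to the unit lattice}
When $h=1$ we write $\ell^p$, $\Delta$ and $|\nabla|$, and abbreviate $L_t^q(\R;\ell^r)$ to $L^q\ell^r$. The Fourier multiplier with symbol $m$ is convolution with the kernel
$$\check m(n)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}m(\xi)e^{in\cdot\xi}\,d\xi,\qquad n\in\Z^d.$$
The symbol of $e^{it\Delta}$ is $\prod_je^{-2it(1-\cos\xi_j)}$. We set
$$\D G(t)=\int_0^te^{i(t-\tau)\Delta}G(\tau)\,d\tau.$$
Implicit constants depend only on $d$ and the exponents.

If $u_0(hn)=f(n)$, then $e^{ih^2t\Delta_h}u_0(hn)=e^{it\Delta}f(n)$ and $|\nabla_h|^su_0(hn)=h^{-s}|\nabla|^sf(n)$. Hence, for any $q,r,s$,
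\begin{equation}\label{scale1}
\frac{\|e^{it\Delta_h}u_0\|_{L_t^qL_h^r}}{\||\nabla_h|^su_0\|_{L_h^2}}
=h^{s+\frac2q+\frac dr-\frac d2}\,\frac{\|e^{it\Delta}f\|_{L^q\ell^r}}{\||\nabla|^sf\|_{\ell^2}}.
\end{equation}
Under \eqref{adm} the power of $h$ is $s-\frac1q$. Likewise, if $F(h^2t,hn)=F_1(t,n)$, the integral in \eqref{inhom} takes the value $h^2\D F_1(t,n)$ at $(h^2t,hn)$. So for two pairs satisfying \eqref{adm},
\begin{equation}\label{scale2}
\frac{\|\int_0^te^{i(t-\tau)\Delta_h}F(\tau)\,d\tau\|_{L_t^qL_h^r}}{\||\nabla_h|^sF\|_{L_t^{\tq'}L_h^{\tr'}}}
=h^{s-\frac1q-\frac1{\tq}}\,\frac{\|\D F_1\|_{L^q\ell^r}}{\||\nabla|^sF_1\|_{L^{\tq'}\ell^{\tr'}}}.
\end{equation}
Therefore \eqref{hom} and \eqref{inhom} follow, for all $h>0$, from
\begin{align}
\big\||\nabla|^{-\frac1q}e^{it\Delta}f\big\|_{L^q\ell^r}&\ls\|f\|_{\ell^2},\label{hom1}\\
\big\||\nabla|^{-\frac1q-\frac1{\tq}}\D G\big\|_{L^q\ell^r}&\ls\|G\|_{L^{\tq'}\ell^{\tr'}}.\label{inhom1}
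\end{align}

The negative powers cause no problem of definition. By \eqref{adm} we have $\frac1q,\frac1{\tq}\le\frac d6$, so all their symbols are square integrable, and they map $\ell^1$ to $\ell^2$ and $\ell^2$ to $\ell^\infty$. Since $\ell^{\tr'}\subset\ell^2$, the value at each $(t,n)$ of the function on the left of \eqref{inhom1} depends continuously on $G\in L^{\tq'}\ell^{\tr'}$. By density and Fatou's lemma, it suffices to prove \eqref{inhom1} for $G\in C_c(\R;\ell^1)$.

\subsection{Three classical results}
\emph{Van der Corput's lemma} \cite[Chapter VIII, \S1.2]{St2}. If $\phi$ is real and smooth, $k\ge2$, and $|\phi^{(k)}|\ge\lambda>0$ on an interval $I$, then $|\int_Ie^{i\phi}|\le C_k\lambda^{-1/k}$.

\emph{Riesz potentials} \cite[Chapter V, \S1]{St1}. Let $0<s<d$ and $I_sV=|\cdot|^{s-d}*V$ on $\R^d$. On Schwartz functions, $I_s$ is a constant multiple of the multiplier with symbol $|\xi|^{-s}$. The Hardy--Littlewood--Sobolev inequality states that
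\begin{equation}\label{HLS}
\|I_sV\|_{L^r(\R^d)}\ls\|V\|_{L^b(\R^d)}\qquad\text{if }1<b<r<\infty\text{ and }\tfrac db=\tfrac dr+s.
\end{equation}

\emph{The Keel--Tao theorem} \cite[Theorem 1.2]{KT}. Suppose that the operators $U(t)$ are uniformly bounded on $\ell^2$, and that $\|U(t)U(\tau)^*\|_{\ell^1\to\ell^\infty}\ls|t-\tau|^{-\sigma}$ for $t\ne\tau$. Then, for all $\sigma$-admissible pairs $(q,r)$ and $(\tq,\tr)$,
$$\|U(t)f\|_{L^q\ell^r}\ls\|f\|_{\ell^2},\qquad
\left\|\int_0^tU(t)U(\tau)^*G(\tau)\,d\tau\right\|_{L^q\ell^r}\ls\|G\|_{L^{\tq'}\ell^{\tr'}}.$$
(In \cite{KT} the integral is over $\tau<t$. Our form follows by restricting $G$ to each half-line and reversing time on the negative one.)

\section{Fractional integration on the lattice}

Fix a real radial function $\chi\in C_c^\infty(\R^d)$ which is supported in the unit ball and equals $1$ near the origin. Let $A_q$ and $B_s$ be the multipliers on $\Z^d$ with symbols $\chi(\xi)|\xi|^{-1/q}$ and $(1-\chi(\xi)^2)|\xi|^{-s}$. Then
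\begin{equation}\label{split}
|\nabla|^{-\frac1q-\frac1{\tq}}=A_qA_{\tq}+B_{\frac1q+\frac1{\tq}}.
\end{equation}
This is the only frequency decomposition we use.

\begin{lem}[Low frequencies]\label{low}
For each $(q,r)$ satisfying \eqref{adm} there is a set $\Lambda$ of at most two $\frac d2$-admissible pairs such that, for all measurable $v:\R\to\ell^2$,
$$\|A_qv\|_{L^q\ell^r}\ls\max_{(a,b)\in\Lambda}\|v\|_{L^a\ell^b}.$$
\end{lem}

\begin{proof}
For $(q,r)=(\infty,2)$, take $\Lambda=\{(\infty,2)\}$ and use Plancherel's theorem. Otherwise put $s=\frac1q\in(0,\frac d6]$.

As $\chi$ is supported inside $[-\pi,\pi]^d$, the kernel of $A_q$ is the restriction to $\Z^d$ of the Euclidean inverse Fourier transform of $\chi|\xi|^{-s}$. It thus has the form $\int|n-y|^{s-d}\varphi(y)\,dy$ with $\varphi$ a Schwartz function. Splitting this integral at $|n-y|=|n|/2$ shows that it is $O((1+|n|)^{s-d})$.

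Fix $t$, and let $V$ be the function on $\R^d$ equal to $|v(t,m)|$ on each cube $Q_m=m+[0,1)^d$. Then $\|V\|_{L^p}=\|v(t)\|_{\ell^p}$ for all $p$. Since $|x-y|\ls1+|n-m|$ for $x\in Q_n$ and $y\in Q_m$, the kernel bound gives
$$|A_qv(t,n)|\ls I_sV(x)\quad\text{for }x\in Q_n,\qquad\text{so}\qquad\|A_qv(t)\|_{\ell^r}\ls\|I_sV\|_{L^r}.$$

If $r<\infty$, define $b$ by $\frac db=\frac dr+\frac1q$. By \eqref{numerology}, we have $2<b<r$ and $(q,b)$ is $\frac d2$-admissible. Now \eqref{HLS} proves the lemma with $\Lambda=\{(q,b)\}$.

If $r=\infty$, then $d\le2$ and $s=\frac d6$. H\"older's inequality on the regions $|x-y|\le R$ and $|x-y|>R$ gives
$$I_sV(x)\ls R^{d/15}\|V\|_{L^{10}}+R^{-d/3}\|V\|_{L^2}\qquad\text{for all }R>0.$$
Optimizing in $R$, we get $\|A_qv(t)\|_{\ell^\infty}\ls\|v(t)\|_{\ell^2}^{1/6}\|v(t)\|_{\ell^{10}}^{5/6}$. Hence
$$\|A_qv\|_{L^{6/d}\ell^\infty}\ls\|v\|_{L^\infty\ell^2}^{1/6}\|v\|_{L^{5/d}\ell^{10}}^{5/6},$$
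and both $(\infty,2)$ and $(\frac5d,10)$ are $\frac d2$-admissible.
\end{proof}

\begin{lem}[High frequencies]\label{high}
The operator $B_s$ is bounded on $\ell^p$ for $1\le p\le\infty$.
\end{lem}

\begin{proof}
Its symbol $m$ is smooth on the closed cube $[-\pi,\pi]^d$ and even in each variable. Given $J\subset\{1,\dots,d\}$, integrate by parts in $\check m(n)$ once in each $\xi_j$ with $j\in J$. By evenness, the boundary terms at $\xi_j=\pm\pi$ cancel. Plancherel's theorem then gives $\check m(n)\prod_{j\in J}n_j\in\ell^2$. Summing over $J$, we find that $\check m(n)\prod_{j=1}^d(1+|n_j|)\in\ell^2$. So $\check m\in\ell^1$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Strichartz estimates from two decay rates (Proof of Theorem \ref{main})}

Let $P$ be the orthogonal projection on $\ell^2$ with symbol $\mathbf 1_{[-1,1]^d}$. It commutes with the flow, and $PA_q=A_q$. All that we need to know about the flow is contained in the following bounds, which go back to \cite{SK} and \cite{IZ} respectively.

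\begin{prop}[Dispersive estimates]\label{disp}
For $t\ne0$,
$$\|e^{it\Delta}\|_{\ell^1\to\ell^\infty}\ls|t|^{-d/3},\qquad\|Pe^{it\Delta}\|_{\ell^1\to\ell^\infty}\ls|t|^{-d/2}.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{disp}]
Put $T=P\D$. Apply the Keel--Tao theorem to $U(t)=e^{it\Delta}$ and to $U(t)=Pe^{it\Delta}$. This gives
\begin{align}
\|e^{it\Delta}f\|_{L^q\ell^r}&\ls\|f\|_{\ell^2},&\|\D G\|_{L^q\ell^r}&\ls\|G\|_{L^{\tq'}\ell^{\tr'}},\label{S3}\\
\|Pe^{it\Delta}f\|_{L^a\ell^b}&\ls\|f\|_{\ell^2},&\|TG\|_{L^a\ell^b}&\ls\|G\|_{L^{\tilde a'}\ell^{\tilde b'}},\label{S2}
\end{align}
for the pairs in the theorem and for all $\frac d2$-admissible pairs $(a,b)$ and $(\tilde a,\tilde b)$.

For the homogeneous estimate, \eqref{split} with $\tq=\infty$ yields
$$|\nabla|^{-\frac1q}e^{it\Delta}f=A_q\big(Pe^{it\Delta}A_\infty f\big)+B_{\frac1q}e^{it\Delta}f,$$
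where $A_\infty$ is bounded on $\ell^2$. The first term is controlled by Lemma \ref{low} and \eqref{S2}, and the second by Lemma \ref{high} and \eqref{S3}. This proves \eqref{hom1}.

For the inhomogeneous estimate, let $G,H\in C_c(\R;\ell^1)$. By \eqref{split},
$$|\nabla|^{-\frac1q-\frac1{\tq}}\D G=A_qTA_{\tq}G+B_{\frac1q+\frac1{\tq}}\D G.$$
The last term is again controlled by Lemma \ref{high} and \eqref{S3}. For the other one we use Lemma \ref{low} twice. Together with \eqref{S2}, it shows that $A_qT$ is bounded from $L^{\tilde a'}\ell^{\tilde b'}$ to $L^q\ell^r$. Since $A_q$ has a real symbol, duality gives
$$\|T^*A_qH\|_{L^{\tilde a}\ell^{\tilde b}}\ls\|H\|_{L^{q'}\ell^{r'}}.$$
This holds for every $\frac d2$-admissible $(\tilde a,\tilde b)$. So we may apply Lemma \ref{low}, now for the pair $(\tq,\tr)$, to $v=T^*A_qH$, and we obtain
$$|\langle A_qTA_{\tq}G,H\rangle|=|\langle G,A_{\tq}T^*A_qH\rangle|\ls\|G\|_{L^{\tq'}\ell^{\tr'}}\|H\|_{L^{q'}\ell^{r'}}.$$
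The space-time pairings are legitimate because $A_q$ and $A_{\tq}$ map $\ell^1$ to $\ell^2$, while $T$ and $T^*$ map $L^1\ell^2$ to $L^\infty\ell^2$. Taking the supremum over $H$ proves \eqref{inhom1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disp}]
Up to a factor of modulus $(2\pi)^{-d}$, each kernel is a product of $d$ integrals
$$\int_Ie^{i\phi(\xi)}\,d\xi,\qquad\phi(\xi)=n_j\xi+2t\cos\xi,$$
with $I=[-\pi,\pi]$ for $e^{it\Delta}$ and $I=[-1,1]$ for $Pe^{it\Delta}$. On $[-1,1]$ we have $|\phi''|=2|t|\cos\xi\ge|t|$, so the integral is $O(|t|^{-1/2})$ by van der Corput's lemma. The odd multiples of $\frac\pi4$ divide $[-\pi,\pi]$ into five intervals. On each of them, either $|\phi''|=2|t\cos\xi|\ge|t|$ throughout or $|\phi'''|=2|t\sin\xi|\ge|t|$ throughout. The integral over $[-\pi,\pi]$ is therefore $O(\min\{1,|t|^{-1/2}+|t|^{-1/3}\})=O(|t|^{-1/3})$.
\end{proof}

\appendix
\section{Optimality}

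Part $(i)$ below is the optimality statement of \cite[Proposition A.1]{HY}. As in \cite{SK,HY}, it comes from a Knapp example. Thanks to \eqref{scale1}, the example is needed only for $h=1$, and we evaluate the solution directly.

\begin{prop}\label{optimal}
$(i)$ Let $2\le q,r\le\infty$ and $s\in\R$. Suppose that
$$\|e^{it\Delta_h}u_0\|_{L_t^q(\R;L_h^r)}\le C\||\nabla_h|^su_0\|_{L_h^2}$$
for all $u_0$ and all $h\in(0,1]$. Then $\frac3q+\frac dr\le\frac d2$ and $s\ge\frac1q$.\\
$(ii)$ For pairs satisfying \eqref{adm}, the order $\frac1q+\frac1{\tq}$ in \eqref{inhom} cannot be lowered if the constant is to be independent of $h\in(0,1]$.
\end{prop}

\begin{proof}
$(i)$ Take $h=1$ and $0<\ep\le1$, and let $\hat f$ be the indicator function of $[\frac\pi2-\ep,\frac\pi2+\ep]^d$. Then $\||\nabla|^sf\|_{\ell^2}\sim\ep^{d/2}$, and
$$|e^{it\Delta}f(n)|=\prod_{j=1}^d\left|\frac1{2\pi}\int_{-\ep}^{\ep}e^{i(n_j-2t)\eta+2it(\eta-\sin\eta)}\,d\eta\right|.$$
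If $|t|\le\ep^{-3}$ and $|n_j-2t|\le\frac1{2\ep}$ for all $j$, every phase is at most $\frac12+\frac13<1$ in absolute value, so $|e^{it\Delta}f(n)|\gtrsim\ep^d$. For each such $t$ there are $\gtrsim\ep^{-d}$ such points $n$. The hypothesis therefore gives
$$\ep^{d-\frac3q-\frac dr}\ls\ep^{\frac d2},$$
and letting $\ep\to0$ yields $\frac3q+\frac dr\le\frac d2$. Next fix $\ep=1$ and let $h\to0$ in \eqref{scale1}. This forces $s\ge\frac d2-\frac dr-\frac2q\ge\frac1q$.

$(ii)$ Take $F_1(t)=\mathbf 1_{[0,1]}(t)g$, where $\hat g\ne0$ is smooth and compactly supported in $(0,\pi)^d$. Then $\D F_1\ne0$ and $\||\nabla|^sF_1\|_{L^{\tq'}\ell^{\tr'}}<\infty$. If $s<\frac1q+\frac1{\tq}$, the quotient \eqref{scale2} is unbounded as $h\to0$.
\end{proof}

\end{document}
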